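\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{On Simple Semirings with Projective Cyclic Semimodules:\\ An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Il'in, Katsov and Nam
that classifies the ideal-simple semirings over which every cyclic right
semimodule is projective (right CP-semirings). The proof consists in
splitting a few explicit congruences. It uses neither Morita theory nor the
structure theory of simple semirings. The same argument determines the
semimodules over Boolean algebras whose endomorphism semirings are right
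CP-semirings, and it shows that ideal-simpleness and congruence-simpleness
agree for all right CP-semirings, finite or not.

\textbf{Mathematics Subject Classifications}: 16Y60, 16D40, 06A12.
\end{abstract}

\section{Introduction}

Homological classification asks how much of an algebraic system can be
recovered from properties of its representations. A basic instance is that a
ring is semisimple precisely when its cyclic right modules are projective
\cite{lam}. For semirings, conditions of this kind lead to several different
classes (see \cite{aikn}, \cite{il:v}, \cite{il:simple} and the survey
\cite{il:survey}).

The semirings with projective cyclic right semimodules, or \textit{right
CP-semirings}, were introduced by Il'in, Katsov and Nam \cite{ikn}. Their
work culminates in the following classification
\cite[Theorems 5.9 and 5.11]{ikn}. Every ideal-simple right CP-semiring is
simple, and these semirings are exactly the matrix rings over division rings
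and the semirings $\End(M)$, where $M$ is a finite lattice obtained by
stacking two-element chains and four-element Boolean lattices, the top of
each being the bottom of the next.

The proof in \cite{ikn}, which is the only one known to us, draws on a good
deal of theory. It uses a decomposition theorem for CP-semirings, the
description of Gelfand CP-semirings, the transfer of the CP property to
corners $eSe$, an embedding into a complete semiring, Morita equivalence,
and the description of simple semirings with a projective minimal one-sided
ideal from \cite{knz}. Our purpose is to prove the classification without
any of these. We assume only the Wedderburn--Artin theory of rings and
textbook facts on finite lattices.

Several of our tools have appeared before. The splitting criterion from
which we start is essentially \cite[Lemma 3.7]{ikn}. The congruence
``to have the same annihilator'' comes from Il'in \cite[Lemma 1.1]{il:v},
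and it gave a semiring form of Schur's lemma in
\cite[Proposition 3.3]{knz2}. Representing simple semirings on semilattices,
and computing with two-valued endomorphisms, are methods of Zumbr\"agel
\cite{zum} and of Katsov, Nam and Zumbr\"agel \cite{knz}. Lifting
congruences from $M$ to $\End(M)$, and seeking a congruence that isolates
the identity, are devices of \cite[Proposition 5.7, Facts 5.4 and 5.5]{ikn}.
Whatever we need of these is proved below. The simplification has three
sources: one splitting of the annihilator congruence already yields the
required representation; one chain condition yields finiteness; and the
lattices in question are those in which no element is incomparable with two
others, a property that can be tested directly.

Section 2 fixes the terminology.

Section 3 expresses the CP property through right congruences and represents
the semirings under study by endomorphisms of a semilattice
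(Proposition 3.3).

Section 4 decides which of the resulting semirings of endomorphisms are right
CP-semirings (Theorem 4.4). This recovers Proposition 5.8 and Theorems 5.9
and 5.10 of \cite{ikn}.

Section 5 deduces the classification (Theorem 5.1). It includes the
congruence-simple case, which \cite[Corollary 5.12]{ikn} treats for finite
semirings.

Section 6, which is not needed for the classification, applies the same
method to the decomposition theorem \cite[Theorem 3.11]{ikn} and to
\cite[Conjecture 6.1]{ikn}.

Our general references are \cite{golan} for semirings, \cite{gratzer} for
lattices, and \cite{lam} for rings.

\section{Preliminaries}

All semirings have a commutative addition, an absorbing zero $0$ and an
identity $1$; subsemirings contain $0$ and $1$. A semimodule is
\textit{projective} if it is a retract of a free one, and a right
$S$-semimodule is \textit{cyclic} if it is a quotient of $S_S$.

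A \textit{right congruence} on $S$ is a congruence on $S_S$. The right
congruence generated by a pair $(p,q)$ is the equivalence relation generated
by the pairs
\begin{equation}\label{gen}
(pu+v,\;qu+v),\qquad u,v\in S,
\end{equation}
because this set of pairs is stable under adding an element and under
multiplying on the right.

A nonzero semiring is \textit{ideal-simple} if it has just two ideals,
\textit{congruence-simple} if it has just two semiring congruences, and
\textit{simple} if both conditions hold. For rings the three notions agree.
An ideal $I$ is \textit{subtractive} if $a,a+b\in I$ implies $b\in I$. The
\textit{Bourne congruence} of an ideal $I$ relates $s$ and $t$ when
$s+a=t+b$ for some $a,b\in I$; if $I$ is subtractive, its zero class is $I$.
Hence a semiring that is ideal-simple or congruence-simple has no
subtractive ideals except $0$ and itself. Applying this to the subtractive
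ideal $V(S)$ of additively invertible elements, we see that such a semiring
is either a ring or \textit{zerosumfree}, that is, $s+t=0$ forces $s=t=0$.

Let $\B=\{0,1\}$, with $1+1=1$, be the Boolean semifield. A
\textit{semilattice} will mean a $\B$-semimodule, that is, an idempotent
commutative monoid $(M,+,0)$, ordered by $x\le y\Leftrightarrow x+y=y$.
Congruences, quotients and endomorphisms of $M$ always refer to $+$ and $0$.
If $U\subseteq M$ is nonempty and upward closed, the partition into $U$ and
singletons is a congruence, which we say \textit{collapses} $U$.

The product in $\End(M)$ is $(st)(m)=s(t(m))$. For $x\in M$, the
\textit{constant} $c_x\in\End(M)$ sends $0$ to $0$ and every other element to
$x$. Clearly
\begin{equation}\label{const}
c_x+c_y=c_{x+y},\qquad sc_x=c_{s(x)}\quad (s\in\End(M)).
\end{equation}

A finite semilattice $M$ is a lattice. We write $P(M)$ for the set of its
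nonzero join-irreducible elements; each element of $M$ is the sum of the
members of $P(M)$ below it. A lattice is distributive iff it has no pentagon
$N_5$ or diamond $M_3$ as a sublattice. If $M$ is finite and distributive and
$p\in P(M)$, then $p\le x+y$ implies $p\le x$ or $p\le y$. So there is
$u_p\in\End(M)$ such that
\begin{equation}\label{up}
u_p(m)\ne0\iff p\le m;
\end{equation}
for example, send $m$ to $p$ if $p\le m$ and to $0$ otherwise. For any choice
of the $u_p$ satisfying (\ref{up}),
\begin{equation}\label{expand}
f=\sum_{p\in P(M)}c_{f(p)}u_p\qquad\text{for all }f\in\End(M),
\end{equation}
since the right side sends $m$ to $\sum_{p\le m}f(p)=f(m)$.

\section{On right congruences of CP-semirings}

We say that $e\in S$ \textit{splits} a right congruence $\rho$ if
\[
e\,\rho\,1,\qquad\text{and}\qquad s\,\rho\,t\ \Longrightarrow\ es=et .
\]
In this case $e^2=e$, as one sees by taking $(s,t)=(e,1)$.

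\head{Lemma 3.1} (\textit{cf.} \cite[Lemma 3.7]{ikn}) \textit{A semiring $S$
is a right CP-semiring iff every right congruence on $S$ is split by some
element.}

\head{Proof.} The semimodule $S/\rho$ is projective iff the projection
$S\to S/\rho$ has a section. The homomorphisms $S/\rho\to S$ are the maps
$\overline s\mapsto es$, where $e$ is such that $s\,\rho\,t$ implies $es=et$.
Such a map is a section iff $e\,\rho\,1$.\eop

\head{Corollary 3.2} \textit{(1) A right CP-semiring satisfies the ascending
chain condition on right congruences.}

\textit{(2) On a right CP-semiring, the only right congruence having $\{1\}$
as a class is the diagonal.}

\textit{(3) $S_1\times S_2$ is a right CP-semiring iff $S_1$ and $S_2$ are.}

\head{Proof.} If $e$ splits $\rho$, then $(1,e)$ generates $\rho$: whenever
$s\,\rho\,t$, the pairs $(s,es)$ and $(t,et)$ link $s$ to $t$. Applied to the
union of an ascending chain, this gives (1). It also gives (2), since there
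$e=1$. For (3), multiplying by $(1,0)$ and $(0,1)$ and adding shows that the
right congruences on $S_1\times S_2$ are the products $\rho_1\times\rho_2$,
and splitting is a componentwise condition.\eop

The next proposition reduces the classification to a question about
semilattices.

\head{Proposition 3.3} \textit{Let $S$ be a zerosumfree right CP-semiring
that is ideal-simple or congruence-simple. Then, for some nonzero semilattice
$M$, the semiring $S$ is isomorphic to a subsemiring of $\End(M)$ containing
all constants.}

\head{Proof.} Put $\Ann(s)=\{y\in S\mid sy=0\}$, and let $s\,\rho\,t$ mean
$\Ann(s)=\Ann(t)$. We have $\Ann(su)=\{y\mid uy\in\Ann(s)\}$ and, as $S$ is
zerosumfree, $\Ann(s+u)=\Ann(s)\cap\Ann(u)$. So $\rho$ is a right congruence.
The class of $1$ contains every $1+s$ and does not contain $0$. Hence an
element $e$ splitting $\rho$ is a nonzero idempotent with $e+es=e$ for all
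$s\in S$.

Let $M=Se$. For $x\in M$ and $s\in S$ we have $xe=x$, and so $x+xs=x$. Taking
$s=1$ shows that $M$ is a semilattice. Moreover, $xy=0$ implies
$xsy=xy+xsy=xy=0$. Thus $\Ann(x)$ is a two-sided ideal, and it is clearly
subtractive. If $x\neq0$, it is proper and therefore zero. Then $x\,\rho\,1$,
which gives
\[
ex=e\qquad\text{for all nonzero }x\in M .
\]

Let $\lambda\colon S\to\End(M)$ be the action by left multiplication. For
$x,m\in M$ with $m\ne0$, we get $xm=xem=xe=x$. Hence $\lambda(x)=c_x$.

Finally, $\lambda$ is injective. If $S$ is congruence-simple, this holds
because $\lambda(1)\ne\lambda(0)$. If $S$ is ideal-simple, write
$1=\sum_ia_ieb_i$; then $s=\sum_i(sa_ie)b_i$ is determined by
$\lambda(s)$.\eop

\section{CP-semirings of endomorphisms of semilattices}

Call a lattice \textit{thin} if each of its elements is incomparable with at
most one element. We first check that this is condition (3) of
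\cite[Theorem 5.9]{ikn}. For a finite lattice $M$, let $T(M)$ be the chain of
elements comparable with every element of $M$.

\head{Lemma 4.1} \textit{A finite lattice $M$ is thin iff, for all
consecutive members $t<t'$ of $T(M)$, the interval $[t,t']$ of $M$ is
$\{t,t'\}$ or is isomorphic to $\B^2$.}

\head{Proof.} $\Longrightarrow$. Suppose $t<a<t'$. Then $a\notin T(M)$, so
$a$ is incomparable with some $b$. Every $x\notin\{a,b\}$ is comparable with
both $a$ and $b$ and cannot lie between them; hence $x\le a\wedge b$ or
$x\ge a+b$. Thus $a\wedge b$ and $a+b$ belong to $T(M)$, and only $a$ and $b$
lie strictly between them. They are therefore $t$ and $t'$.

$\Longleftarrow$. An element outside $T(M)$ lies strictly between consecutive
members $t,t'$ of $T(M)$, and so does everything incomparable with it. It
remains to note that $\B^2$ is thin.\eop

The following is the semilattice case of Budach's theorem that a commutative
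semigroup with the ascending chain condition on congruences is finitely
generated (see \cite{mr}). This case has a very short proof.

\head{Lemma 4.2} \textit{A semilattice with the ascending chain condition on
congruences is finite.}

\head{Proof.} Otherwise, factor out a congruence that is maximal among those
with infinite quotient. We obtain an infinite semilattice $N$ whose proper
quotients are all finite. Let $0\neq a\in N$. The congruence $x+a=y+a$
identifies $a$ with $0$, and its classes correspond to the elements of
$U=\{x\mid x\ge a\}$. So $U$ is finite. Collapsing $U$ then leaves an infinite
quotient, whence $U=\{a\}$. Consequently $a=a+b=b$ for all nonzero $a,b\in N$,
which is absurd.\eop

\head{Proposition 4.3} \textit{Let $M$ be a nonzero semilattice and $S$ a
subsemiring of $\End(M)$ containing all constants. If $S$ is a right
CP-semiring, then $M$ is a finite thin lattice and $S=\End(M)$.}

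\head{Proof.} A congruence $\theta$ on $M$ gives a right congruence
$\widehat\theta$ on $S$:
\[
s\,\widehat\theta\,t\iff s(m)\,\theta\,t(m)\ \text{ for all }m\in M .
\]
Since $c_x\,\widehat\theta\,c_y$ iff $x\,\theta\,y$, the assignment
$\theta\mapsto\widehat\theta$ preserves strict inclusions. By Corollary 3.2(1)
and Lemma 4.2, $M$ is finite. Also, by (\ref{const}), an element $e\in S$
splitting $\widehat\theta$ satisfies
\begin{equation}\label{retract}
e(m)\,\theta\,m\ \text{ for all }m,\qquad\text{and}\qquad
x\,\theta\,y\ \Longrightarrow\ e(x)=e(y).
\end{equation}

Suppose that some $a\in M$ is incomparable with at least two elements. Let
$b$ be maximal among the elements incomparable with $a$, let $d$ be another
such element, and put $t=a+b$. By maximality, $d\not\ge b$, and
\begin{equation}\label{cover}
m>b\ \Longrightarrow\ m\ge t ,
\end{equation}
because such an $m$ is comparable with $a$ and is not below $a$. Apply
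(\ref{retract}) to the congruence collapsing $\{m\mid m>a\}$. The resulting
$e$ fixes $a,b,d$ and identifies $a+b$ with $a+d$. Therefore
\[
t=a+b=e(a+b)=e(a+d)=a+d .
\]

As $b\neq t$, the right congruence generated by $(c_b,c_t)$ is not the
diagonal. By Corollary 3.2(2) and (\ref{gen}), there are $u,v\in S$ such that
\[
f=c_bu+v\qquad\text{and}\qquad g=c_tu+v
\]
are distinct and one of them is the identity map. If $u(m)=0$, then
$f(m)=g(m)$. If $u(m)\ne0$, then $f(m)=b+v(m)$ and $g(m)=t+v(m)$; one of
these is $m$, so
\begin{equation}\label{between}
b\le m\le t+v(m).
\end{equation}
Since neither $a$ nor $d$ is above $b$, it follows that $u(a)=u(d)=0$, and
hence $u(t)=0$. Now take any $m$ with $u(m)\ne0$. Then $m\not\le t$, so
$v(m)\not\le t$ by (\ref{between}). Thus $b+v(m)>b$, and (\ref{cover}) gives
$b+v(m)=t+v(m)$. We have shown that $f=g$, a contradiction. So $M$ is thin.

Neither $N_5$ nor $M_3$ is thin, so $M$ is distributive. For $p\in P(M)$, the
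set $\{m\mid m\ge p\}$ and its complement are then the classes of a
congruence. The corresponding $e\in S$ from (\ref{retract}) vanishes on the
class of $0$ and maps the other class into itself, so it can serve as $u_p$
in (\ref{up}). By (\ref{expand}), $S=\End(M)$.\eop

Together with Lemma 4.1, our next result contains Proposition 5.8 and
Theorem 5.9 of \cite{ikn}.

\head{Theorem 4.4} \textit{The following are equivalent for a nonzero
semilattice $M$:}

\textit{(1) $\End(M)$ is a right CP-semiring;}

\textit{(2) $M$ is a finite thin lattice;}

\textit{(3) every quotient of $M$, including $M$ itself, is a finite
distributive lattice.}

\head{Proof.} (1) $\Longrightarrow$ (2). Apply Proposition 4.3.

(2) $\Longrightarrow$ (3). Incomparable elements of a quotient have
incomparable preimages. So every quotient of $M$ is thin, and hence
distributive.

(3) $\Longrightarrow$ (1). Let $\rho$ be a right congruence on $\End(M)$, and
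let $x\,\theta\,y$ mean $c_x\,\rho\,c_y$. By (\ref{const}), $\theta$ is a
congruence on $M$ and $\rho\subseteq\widehat\theta$. By (\ref{expand}),
$\widehat\theta\subseteq\rho$.

Let $\pi\colon M\to N=M/\theta$ be the projection. We construct a section in
the usual way (\textit{cf.} \cite{hk}). Choose a preimage $q'\in M$ of each
$q\in P(N)$, and put
\[
\sigma(n)=\sum_{q\in P(N),\ q\le n}q' .
\]
Then $\pi\sigma=1_N$, and $\sigma$ is a homomorphism because $N$ is
distributive. So $e=\sigma\pi$ satisfies (\ref{retract}), and therefore
splits $\widehat\theta=\rho$.\eop

The passage from $\B$ to an arbitrary Boolean algebra needs only one more use
of the chain condition.

\head{Corollary 4.5} (\cite[Theorem 5.10]{ikn}) \textit{Let $M$ be a nonzero
semimodule over a Boolean algebra $B$, and let $J=\{a\in B\mid Ma=0\}$. Then
$S=\End(M_B)$ is a right CP-semiring iff $B/J$ is finite and $Ma$ is a finite
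thin lattice for each atom $a$ of $B/J$.}

\head{Proof.} The action factors through $B/J$, so we may assume $J=0$. For
$a\in B$, let $\alpha_a\in S$ be multiplication by $a$, and let $\rho_a$ be
the right congruence $\alpha_as=\alpha_at$. If $b<a$, then
$\rho_a\subseteq\rho_b$, and the pair $(\alpha_{a\wedge\neg b},0)$ shows that
the inclusion is strict. So if $S$ is a right CP-semiring, $B$ satisfies the
descending chain condition. Then $B$ is finite, since an infinite interval
$[0,a]\cong[0,b]\times[0,a\wedge\neg b]$, where $0<b<a$, always has an
infinite factor.

For finite $B$, the semimodule $M$ is the direct sum of the nonzero
semilattices $Ma$, with $a$ running over the atoms. These are preserved by
$S$, and each element of $B$ acts on $Ma$ as zero or as the identity. Hence
$S\cong\prod_a\End(Ma)$, and Corollary 3.2(3) and Theorem 4.4 apply.\eop

\section{Ideal-simple and congruence-simple CP-semirings}

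We can now prove the classification. By Lemma 4.1 and Theorem 4.4, the
equivalence of (1), (3) and (4) below is exactly \cite[Theorem 5.11]{ikn}.

\head{Theorem 5.1} \textit{The following are equivalent for a semiring $S$:}

\textit{(1) $S$ is an ideal-simple right CP-semiring;}

\textit{(2) $S$ is a congruence-simple right CP-semiring;}

\textit{(3) $S$ is a simple right CP-semiring;}

\textit{(4) $S\cong M_n(D)$ with $D$ a division ring, or $S\cong\End(M)$ with
$M$ a nonzero finite thin (hence distributive) lattice.}

\head{Proof.} By definition, (3) implies (1) and (2).

(1) or (2) $\Longrightarrow$ (4). If $S$ is a ring, it is semisimple and
simple, so it is a matrix ring over a division ring. Otherwise $S$ is
zerosumfree, and Propositions 3.3 and 4.3 apply.

(4) $\Longrightarrow$ (3). The case of $M_n(D)$ is classical. The semiring
$\End(M)$ is a right CP-semiring by Theorem 4.4. Its simpleness is known
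\cite[Theorem 3.3]{knz}, and is checked as follows. Let $f\ne g$ in
$\End(M)$, say $f(m)\not\le g(m)$. Choose $q\in P(M)$ with $q\le f(m)$ and
$q\not\le g(m)$. Then $c_xu_qfc_m=c_x$ and $c_xu_qgc_m=0$ for all $x\in M$.
So, by (\ref{expand}),
\[
\sum_{p\in P(M)}c_pu_q\,f\,c_mu_p=1,\qquad
\sum_{p\in P(M)}c_pu_q\,g\,c_mu_p=0 .
\]
Hence a semiring congruence containing $(f,g)$ contains $(1,0)$. Taking
$g=0$, we also see that every nonzero ideal contains $1$.\eop

Since finite division rings are fields, Theorem 5.1 for finite $S$ is
\cite[Corollary 5.12]{ikn}.

\head{Remark 5.2} In Theorem 5.1, ``right'' may be replaced by ``left''.
Indeed, for a finite lattice $M$, sending $f$ to the map
$y\mapsto\max\{x\mid f(x)\le y\}$ is an anti-isomorphism from $\End(M)$ onto
the endomorphism semiring of the dual lattice, and thinness is self-dual. So
condition (4) is left-right symmetric. For the same reason, the right
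CP-semirings in Theorem 4.4 and Corollary 4.5 are also left CP-semirings.

\section{Concluding remarks and a problem}

The decomposition theorem \cite[Theorem 3.11]{ikn} played no part above, but
it too follows by splitting explicit congruences. Recall that $S$ is
\textit{additively $\pi$-regular} if $n1=n1+y+n1$ for some $n\ge1$ and
$y\in S$. It is \textit{zeroic} if for each $s$ there is $z$ with $s+z=z$,
and an element $z$ that works for all $s$ is called \textit{infinite}. The
first two congruences in the next proof are those used in
\cite[Proposition 3.10]{ikn}. The third improves ``zeroic'' to ``having an
infinite element''.

\head{Proposition 6.1} \textit{A semiring $S$ is a right CP-semiring iff
$S\cong R\times T$, where $R$ is a semisimple ring and $T$ is an additively
$\pi$-regular right CP-semiring with an infinite element. Either factor may
be zero.}

\head{Proof.} Sufficiency follows from Corollary 3.2(3). For necessity, write
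$s\preceq t$ if $t\in s+S$.

The relation ``$s\preceq nt$ and $t\preceq ns$ for some $n\ge1$'' is a right
congruence containing $(1,1+1)$. An element $g$ splitting it satisfies
$g+g=g$ and $1\preceq g\preceq n1$ for some $n$. Hence
$n1+n1\preceq g\preceq n1$. So $S$, and each of its direct factors, is
additively $\pi$-regular.

Let $R=V(S)$ and $I=\{s\mid s+s=s\}$. These are ideals with $R\cap I=0$, so
$RI=IR=0$. Let $f$ split the Bourne congruence of $I$. Then $fI=0$, and
$1+a=f+b$ for some $a,b\in I$. Multiplying this equation by $r\in R$ gives
$r=fr=rf$. Also $f\preceq fg=0$, so $f\in R$. Thus $R$ is a ring with
identity $f$, and $f$ is central because $sf=fsf=fs$. With $h=1+(-f)$ and
$T=hS$, we obtain $S\cong R\times T$. Both factors are right CP-semirings, so
$R$ is semisimple. The element $w=hb=h+ha$ satisfies $w+ha=w$, whence
$h+w=h+ha+w=w+w=w$.

Finally, on $T$ the relation ``$s\preceq kt$ and $t\preceq ks$ for some
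$k\in T$'' is a right congruence containing all pairs $(h,h+s)$. If $e$
splits it, then $e+es=e$ for all $s\in T$, and $ke=h+x$ for some $k,x\in T$.
Put $z=ke$. For $s\in T$ we have $z=z+zws=z+ws+xws$ and $s+ws=ws$. Therefore
$s+z=z$.\eop

In particular, a zerosumfree right CP-semiring has an infinite element, as
\cite[Conjecture 6.1]{ikn} predicts. We claim no priority for this fact:
Il'in \cite{il:simple} has since studied the wider class of semirings whose
simple semimodules are projective, and it may be contained in that work.

Lemma 4.2 and Theorem 5.1 suggest a question that we leave open.

\head{Problem 6.2.} Is every additively idempotent right CP-semiring finite?

\begin{thebibliography}{99}

\bibitem{aikn} J. Y. Abuhlail, S. N. Il'in, Y. Katsov, T. G. Nam, On
V-semirings and semirings all of whose cyclic semimodules are injective,
\textit{Comm. Algebra} \textbf{43} (2015), 4632--4654.

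\bibitem{golan} J. S. Golan, \textit{Semirings and their Applications},
Kluwer, Dordrecht, 1999.

\bibitem{gratzer} G. Gr\"atzer, \textit{General Lattice Theory}, 2nd ed.,
Birkh\"auser, Basel, 1998.

\bibitem{hk} A. Horn, N. Kimura, The category of semilattices,
\textit{Algebra Universalis} \textbf{1} (1971), 26--38.

\bibitem{il:v} S. N. Il'in, V-semirings, \textit{Siberian Math. J.}
\textbf{53} (2012), 222--231.

\bibitem{il:simple} S. N. Il'in, On semirings whose simple semimodules are
projective, \textit{Siberian Math. J.} \textbf{58} (2017), 215--226.

\bibitem{il:survey} S. N. Il'in, On homological classification of semirings,
\textit{J. Math. Sci. (N.Y.)} \textbf{256} (2021), 125--142.

\bibitem{ikn} S. N. Il'in, Y. Katsov, T. G. Nam, Toward homological structure
theory of semimodules: On semirings all of whose cyclic semimodules are
projective, \textit{J. Algebra} \textbf{476} (2017), 238--266. Statement
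numbers refer to arXiv:1509.02997.

\bibitem{knz} Y. Katsov, T. G. Nam, J. Zumbr\"agel, On simpleness of
semirings and complete semirings, \textit{J. Algebra Appl.} \textbf{13}
(2014). Statement numbers refer to arXiv:1105.5591.

\bibitem{knz2} Y. Katsov, T. G. Nam, J. Zumbr\"agel, On congruence-semisimple
semirings and the $K_0$-group characterization of ultramatricial algebras
over semifields, arXiv:1711.05163.

\bibitem{lam} T. Y. Lam, \textit{A First Course in Noncommutative Rings}, 2nd
ed., Springer, New York, 2001.

\bibitem{mr} C. Miller, N. Ru\v{s}kuc, Right noetherian semigroups,
arXiv:1811.08408.

\bibitem{zum} J. Zumbr\"agel, Classification of finite congruence-simple
semirings with zero, \textit{J. Algebra Appl.} \textbf{7} (2008), 363--377.

\end{thebibliography}

\end{document}
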